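# A one-page proof of the existence, uniqueness and height bound for functional Löwner ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Tsiutsiurupa proved that, among the affine positions of a suitable radial log-concave function that lie above a log-concave function $f$ on $\mathbb R^d$, exactly one has least integral, and that its supremum is at most $e^d\sup f$. We give a short self-contained proof. The height bound comes first, from one scaling of the parameters. It makes existence immediate. Uniqueness follows from the usual midpoint argument and the Cauchy–Schwarz inequality in the plane. Neither log-concavity nor semicontinuity of $f$ is needed. We also find the best constant in the height bound for every profile.

## 1. Introduction

A function $\psi\colon[0,\infty)\to\mathbb R\cup\{+\infty\}$ is *admissible* if $t\mapsto e^{-\psi(|t|)}$ is upper semicontinuous and log-concave on $\mathbb R$, with finite positive integral. Equivalently, $\psi$ is convex, nondecreasing, lower semicontinuous, finite near $0$, and tends to $+\infty$.

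A *position* is a function on $\mathbb R^d$ of the form
$$
\ell(x)=\alpha\, e^{-\psi(|M(x-a)|)},\qquad \alpha>0,\quad M\in \mathrm{GL}(d),\quad a\in\mathbb R^d .
$$
Given $f\colon\mathbb R^d\to[0,\infty)$, a *minimizer* is a position of least integral among the positions $\ell\ge f$.

The main theorem of [IT] is the following. We use the numbering of the arXiv version of that paper.

**Theorem 1** ([IT, Theorem 1.1]). *Let $\psi$ be admissible, and suppose that either*

1. *$\psi$ is strictly increasing and takes only finite values, or*
2. *the set $\{\psi<\infty\}$ is bounded.*

*Let $f\colon\mathbb R^d\to[0,\infty)$ be upper semicontinuous and log-concave, with finite positive integral. If some position lies above $f$, then there is a unique minimizer $L$, and $\sup L\le e^d\sup f$.*

We prove a stronger statement.

**Theorem 2.** *Let $\psi$ be admissible. Let $f\colon\mathbb R^d\to[0,\infty)$ be any function that lies below some position and for which $D=\{f>0\}$ is not contained in an affine hyperplane. Then a minimizer exists, and every minimizer $L$ satisfies $\sup L\le e^d\sup f$. The minimizer is unique if*

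* *(i) $\psi(t)>\psi(0)$ for all $t>0$, or*
* *(ii) $D$ is bounded.*

Theorem 2 contains Theorem 1. If $\int f>0$, then $D$ lies in no hyperplane. Condition 1 implies (i). Under condition 2 every position has bounded support, so (ii) holds.

### Previous work

Li, Schütt and Werner [LSW] proved existence and uniqueness for $\psi(t)=t$, using the Legendre transform. Ivanov and Tsiutsiurupa [IT] proved Theorem 1. They also showed that uniqueness can fail when neither condition holds. Ivanov and Naszódi [IN2] later treated non-radial profiles: they proved existence, discussed uniqueness, and found John-type optimality conditions. Alonso-Guti&eacute;rrez, Gonz&aacute;lez Merino and Villa [AGV] studied a centred variant with homogeneous polynomials.

The proof of the height bound in [IT] studies the optimal value as a function of a prescribed height. This method goes back to Alonso-Guti&eacute;rrez, Gonz&aacute;lez Merino, Jim&eacute;nez and Villa [AGJV], and is also used for John functions in [IN1] and [I]. The simplest earlier proof of the whole of Theorem 1 that I know of is the one in [IT, §§3–5].

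### What is new

The proof below rests on two observations.

First, in suitable coordinates the positions above $f$, together with their degenerate limits, form a convex set whose origin is the constant function $\sup f$. Scaling towards the origin gives the height bound before any minimizer is known to exist. That bound then supplies the compactness.

Second, the translation is fixed by the explicit inequality
$$
\psi(r\cos\theta)+\psi(c)\sin\theta\le\psi\big(\sqrt{r^2+c^2}\big)
\qquad\big(\psi(0)=0,\ \ r,c\ge 0,\ \ 0<\theta<\pi/2\big).
$$

The table shows what is replaced.

| Part | In [IT] | Here |
|---|---|---|
| Height bound | Lemmas 5.1 and 5.3: an extremal problem at each fixed height, concavity of its value, and a tangent-line comparison | Multiply the parameters by one scalar |
| Existence | Lemma 3.1: separate estimates for the centre, the height and the extreme eigenvalues. Then a convergence lemma for log-concave functions | An affine map is determined by its values at $d+1$ affinely independent points |
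| Excluding translates | Lemmas 4.1 and 4.2: a half-space reduction, a uniform gap estimate with three cases, and an anisotropic stretch | The parallelogram law, then one scalar inequality for each hypothesis |

Some ingredients are borrowed. Writing an ellipsoid as $\{|Ax+b|\le1\}$ to obtain a convex program is standard [BV, §8.4], and the objective $e^{-h}\det A$ appears in [LSW]. A monotonicity property related to our scaling appears, for homogeneous exponents, in [AGV, §3]. The midpoint argument is classical for ellipsoids and is used in [IT, Lemma 3.2]. The plan of lowering and widening the function in case (i) is that of [IT, Lemma 4.1]. Case (ii) rests on the classical fact, also invoked in [IT], that the intersection of two distinct equal balls lies in a smaller ball.

## 2. Proof of Theorem 2

**Setup.** Adding a constant to $\psi$ does not change the class of positions, and $f$ is bounded and not identically zero. So we may assume $\psi(0)=0$ and $\sup f=1$. On $D$ write $f=e^{-\varphi}$, so that $\inf_D\varphi=0$.

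By polar decomposition, the positions are the functions
$$
\ell(x)=e^{h-\psi(|Ax+b|)},\qquad A\text{ positive definite},\quad b\in\mathbb R^d,\quad h\in\mathbb R .
$$
Here $\sup\ell=e^h$ and $\int\ell=\kappa\, e^h/\det A$. The constant $\kappa=\int_{\mathbb R^d} e^{-\psi(|x|)}\,dx$ is positive, and it is finite because $\psi$ grows at least linearly at infinity. So the problem is to maximize
$$
V(A,b,h)=e^{-h}\det A
$$
over the set $C$ of triples $(A,b,h)$ with $A$ symmetric positive semidefinite and
$$
\psi(|Ax+b|)\le h+\varphi(x)\qquad\text{for all }x\in D. \tag{1}
$$
Allowing singular $A$ is harmless: such triples have $V=0$, while $V>0$ somewhere on $C$ by hypothesis.

The set $C$ is closed and convex, because $\psi$ is lower semicontinuous, convex and nondecreasing. Since $\inf_D\varphi=0$, we have $h\ge0$ on $C$, and **$C$ contains the origin** $(0,0,0)$.

**Step 1: the height bound.** Let $p=(A,b,h)\in C$ have $V(p)>0$ and $h>d$. On $(0,\infty)$ the function
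$$
\lambda\mapsto V(\lambda p)=\lambda^de^{-\lambda h}\det A
$$
has its unique maximum at $\lambda=d/h<1$. The triple $(d/h)p$ lies in $C$ by convexity, has last coordinate $d$, and is strictly better than $p$. Hence it suffices to maximize over $C_0=C\cap\{h\le d\}$, and every maximizer lies in $C_0$. In particular, $\sup L\le e^d$ for every minimizer $L$.

**Step 2: existence.** Choose affinely independent points $x_0,\dots,x_d\in D$. On $C_0$ we have $0\le h\le d$ and $\psi(|Ax_i+b|)\le d+\varphi(x_i)$. As $\psi\to\infty$, the vectors $Ax_i+b$ are bounded on $C_0$, and hence so are $A$ and $b$. Thus $C_0$ is compact, and the continuous function $V$ attains its maximum.

**Step 3: uniqueness.** For positive definite $A_1,A_2$,
$$
\det\frac{A_1+A_2}2\ge\sqrt{\det A_1\det A_2},\qquad\text{with equality only if }A_1=A_2. \tag{2}
$$
Indeed, after division by $\det A_1$ this reads $\prod\frac{1+\mu_i}{2}\ge\prod\sqrt{\mu_i}$, where the $\mu_i$ are the eigenvalues of $A_1^{-1/2}A_2A_1^{-1/2}$.

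Suppose that $V$ has two distinct maximizers. Their midpoint lies in $C$, so by (2) they have the same $A$, and therefore the same $h$. Write them as $(A,b\pm v,h)$, with $c=|v|>0$. The midpoint $(A,b,h)$ is also a maximizer.

For $x\in D$ put $r=|Ax+b|$ and $\rho=\sqrt{r^2+c^2}$. By the parallelogram law, one of the two numbers $|Ax+b\pm v|$ is at least $\rho$. So (1) gives
$$
\psi(\rho)\le h+\varphi(x)<\infty. \tag{3}
$$

*Case (i).* Here $0<\psi(c)\le\psi(\rho)<\infty$. Let $0<\theta<\pi/2$. By convexity, $\psi(t)\le (t/\rho)\,\psi(\rho)$ for $0\le t\le\rho$. With the Cauchy–Schwarz inequality this gives
$$
\psi(r\cos\theta)+\psi(c)\sin\theta\;\le\;\frac{r\cos\theta+c\sin\theta}{\rho}\,\psi(\rho)\;\le\;\psi(\rho).
$$
By (3), the triple $(A\cos\theta,\ b\cos\theta,\ h-\psi(c)\sin\theta)$ lies in $C$. Its value is $V(A,b,h)$ times
$$
e^{\psi(c)\sin\theta}\cos^d\theta=1+\psi(c)\,\theta+O(\theta^2).
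$$
This factor exceeds $1$ for small $\theta$, a contradiction.

*Case (ii).* Choose $R>0$ such that $r\le R$ for all $x\in D$, and put $\lambda=\sqrt{1+c^2/R^2}>1$. Then $\lambda r\le\rho$, so $(\lambda A,\lambda b,h)\in C$ by (3). Its value is $\lambda^dV(A,b,h)$, again a contradiction. ∎

This proves Theorem 2, and with it Theorem 1.

## 3. Complements

Nothing in this section is needed for the proof above.

### Löwner $s$-functions

Put $\psi_0(t)=t$, and for $0<s<\infty$ put
$$
\psi_s(t)=\frac s2\left[\sqrt{1+4t^2/s^2}-\log\frac{1+\sqrt{1+4t^2/s^2}}2-1\right].
$$

**Corollary 3** ([LSW] for $s=0$; [IT, Theorem 1.2]). *Let $\psi=\psi_s$ with $0\le s<\infty$. Every upper semicontinuous log-concave $f$ with finite positive integral has a unique minimizer.*

*Proof.* We have $\psi_s(0)=0$. For $s>0$, the derivative $\psi_s'(t)=2t/(s+\sqrt{s^2+4t^2})$ increases from $0$ to $1$. So for every $s\ge0$ the function $\psi_s$ is admissible, satisfies (i), and obeys $\psi_s(t)\le t$.

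A log-concave function with finite positive integral satisfies $f(x)\le Ke^{-\gamma|x|}$ for some $K,\gamma>0$ [BGVV, Lemma 2.2.1]. Hence $f$ lies below the position $Ke^{-\psi_s(|\gamma x|)}$, and Theorem 2 applies. ∎

### The best constant for each profile

The constant $e^d$ is attained for $\psi(t)=t$ when $f$ is the indicator of a convex body [LSW, §3.1]. A variant of Step 1 gives the best constant for every $\psi$.

Assume $\psi(0)=0$ and put $w(t)=t^de^{-\psi(t)}$. This function is upper semicontinuous, is not identically zero, and vanishes at $0$ and at infinity. Its logarithm is strictly concave where it is finite. So $w$ has a unique maximum point $t_*>0$.

**Proposition 4.** *Let $f$ be as in Theorem 2. Every minimizer $L$ satisfies*
$$
\sup L\le e^{\psi(t_*)}\sup f,
$$
*with equality whenever $f$ is an indicator function.*

For $\psi(t)=t^\beta$ with $\beta\ge1$, the best constant is therefore $e^{d/\beta}$. For Gaussians it is $e^{d/2}$.

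*Proof.* We keep the setup of Section 2. Let $(A,b,h)$ maximize $V$ on $C$. Assume that $h\ge\psi(t_*)$ or that $f$ is an indicator. It suffices to show that $h=\psi(t_*)$ in both cases.

Put $R=\max\{t:\psi(t)\le h\}$. In the first case $R\ge t_*>0$. In the second case $\varphi=0$, so $|Ax+b|\le R$ on $D$, and again $R>0$. Set
$$
\lambda=t_*/R,\qquad q=(\lambda A,\ \lambda b,\ \psi(t_*)).
$$

We check that $q\in C$. Let $x\in D$ and $r=|Ax+b|$. If $r\le R$, then $\psi(\lambda r)\le\psi(t_*)\le\psi(t_*)+\varphi(x)$.

If $r>R$, we are in the first case, so $\lambda\le1$. Since $\psi(r)<\infty$, the convex function $\psi$ is continuous at $R$, and so $\psi(R)=h$. The chord of $\psi$ over $[\lambda R,\lambda r]$ has slope at most that of the chord over $[R,r]$. Hence
$$
\psi(\lambda r)-\psi(t_*)\le\lambda\big(\psi(r)-h\big)\le\lambda\varphi(x)\le\varphi(x).
$$

Thus $q\in C$, and
$$
1\ \ge\ \frac{V(q)}{V(A,b,h)}=\frac{w(t_*)}{w(R)}\cdot e^{\,h-\psi(R)} .
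$$
Both factors on the right are at least $1$. So $R=t_*$ and $h=\psi(R)=\psi(t_*)$. ∎
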